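\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\ID}{\mathbb{D}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tg}{\tilde g}

\begin{document}

\title[Semigroup Composition C$^*$-algebras]{The C$^*$-algebra of an Arbitrary Continuous Composition Semigroup Modulo Its Commutator Ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47B33; Secondary 47L80, 47D06, 30D05}
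\keywords{Composition operator, Hardy space, Koenigs domain, almost periodic function, commutator ideal}

\begin{abstract}
Quertermous proved that the unital C$^*$-algebra generated by the composition operators with symbols $sz+1-s$, $0<s<1$, on the Hardy space is $AP(\IR)\oplus\IC$ modulo its commutator ideal. We compute this quotient for every continuous one-parameter semigroup of analytic self-maps of the disk, with no assumption on boundary behavior. The characters are determined by the strips and half-planes that arise as limits of the Koenigs domain, and by the way the sides of these limits are approached.
\end{abstract}

\maketitle

\section{\textsc{Introduction}}

Let $(\varphi_t)_{t\ge0}$ be a nontrivial continuous semigroup of analytic self-maps of the unit disk $\ID$, and let $C_tf=f\circ\varphi_t$ act on $H^2(\ID)$. We write $\cA$ for the unital C$^*$-algebra generated by the $C_t$ and $\cC$ for its commutator ideal. For $\varphi_t(z)=e^{-t}z+1-e^{-t}$, Quertermous \cite{Q1} showed that $\cA/\cC\cong AP(\IR)\oplus\IC$, where $AP(\IR)$ is the algebra of almost periodic functions. That proof relies on the subnormality of $C_t^*$ and on a theorem of Bunce \cite{Bunce}.

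Most structure theorems for composition C$^*$-algebras concern linear-fractional symbols. Jury \cite{Jury} treated Fuchsian groups, and Kriete, MacCluer and Moorhouse \cite{KMM} treated parabolic non-automorphisms. Quertermous \cite{Q2} later identified the algebras of non-automorphisms with a boundary fixed point, modulo the compact operators, with unitized crossed products. G\"ul \cite{Gul} studied certain quasi-parabolic symbols, for which the algebra is commutative modulo the compacts. For more general symbols, recent progress concerns spectra \cite{CG,GLM}. Two such results resemble parts of our answer. Gao and Zhou \cite{GZ} found one line in the essential spectrum of the generator for each fixed point of a sufficiently regular hyperbolic semigroup on a Bergman space. Gallardo-Guti\'errez, Lindstr\"om and Mleczko \cite[Theorem F]{GLM} obtained spirals in the essential spectrum from the asymptotic slopes of a Lipschitz Koenigs domain. However, a point of the essential spectrum need not come from a character of $\cA$.

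In this paper we determine $\cA/\cC$ for every continuous semigroup. Groups of elliptic automorphisms are elementary, and we exclude them until Proposition \ref{ellgroup}.

Let $\tau$ be the Denjoy--Wolff point and $h$ the Koenigs function. If $\tau\in\IT$, then $h\circ\varphi_t=h+t$, and we put $\Omega=h(\ID)$ and $\sigma=h^{-1}$. If $\tau\in\ID$, then $h\circ\varphi_t=e^{-\mu_0t}h$ with $\RE\mu_0>0$, and we put $\Omega=\{\zeta:e^{-\mu_0\zeta}\in h(\ID)\}$ and $\sigma(\zeta)=h^{-1}(e^{-\mu_0\zeta})$. In both cases $\Omega\ne\IC$ is simply connected, and
\[
\Omega+t\subset\Omega,\qquad \sigma(\zeta+t)=\varphi_t(\sigma(\zeta))\qquad(t\ge0).
\]

For domains containing $0$, we write $\Omega_n\to D$ if each compact subset of $D$ eventually lies in $\Omega_n$ and each point of $\partial D$ is a limit of points $\xi_n\notin\Omega_n$. We call $D\neq\IC$ a \emph{limit domain} if $\Omega-\zeta_n\to D$ for some $\zeta_n\in\Omega$ with $|\sigma(\zeta_n)|\to1$.

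If $D$ is a horizontal strip of width $L$, or a horizontal half-plane ($L=\infty$), we call $(\zeta_n)$ a \emph{channel}. For hyperbolic semigroups we also require $\RE\zeta_n\to+\infty$ or $\RE\zeta_n\to-\infty$, which always holds for a subsequence. The \emph{exponent} of the channel is $-\pi/L$ if the semigroup is hyperbolic and $\RE\zeta_n\to+\infty$, and $\pi/L$ otherwise.

Let $\ell_\pm(\zeta)=\inf\{y>0:\zeta\pm iy\notin\Omega\}$. A channel is \emph{tapered} if, for one of the two signs, $\ell_\pm(\zeta_n)$ has a finite limit and there are $\ep_n>0$ such that
\[
\frac{\ell_\pm(\zeta_n+s)-\ell_\pm(\zeta_n)}{\ep_n}\to s\qquad(s\in\IR).
\]
Thus one side of a tapered channel is asymptotically a line of small but nonzero slope. Let $E_0$ be the set of exponents of all channels, and let $\beta_*$ be the infimum of the exponents of the tapered channels. Put
\[
E=E_0\cup[\beta_*,\infty),
\]
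with $E=E_0$ if no channel is tapered. Finally, define $\Lambda\subset\IC$ as follows.
\begin{itemize}
\item If the semigroup is parabolic, $\Lambda$ consists of $0$ and those $\mu$ with $\RE\mu>0$ for which a translate of $\{\zeta:\RE(\mu\zeta)>0\}$ is a limit domain.
\item If $\varphi_t(z)=e^{-\mu_0t}z$, then $\Lambda=\{0,\mu_0,2\mu_0,\dots\}$. For every other semigroup with $\tau=0$, $\Lambda=\{0\}$.
\item In all remaining cases $\Lambda=\emptyset$.
\end{itemize}

Section 2 transfers the operators to a weighted Bergman space and studies their limits at the boundary. Section 3 finds the common approximate eigenvalues of the operators and their adjoints. In Section 4 we deduce the main result, in which $b\IR$ is the compact group of all homomorphisms $\gamma:\IR\to\IT$, so that $C(b\IR)=AP(\IR)$.

\begin{theorem}\label{main}
Let $X$ consist of the following functions of $t>0$, with the topology of pointwise convergence:
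\begin{enumerate}
\item $e^{-\rho t/2}\gamma(t)$, for $\rho\in E$ and $\gamma\in b\IR$;
\item $e^{-\mu t}$, for $\mu\in\Lambda$;
\item the zero function, unless the $\varphi_t$ are automorphisms.
\end{enumerate}
Then $X$ is compact, and there is a short exact sequence
\[
0\to\cC\hookrightarrow\cA\stackrel{\psi}{\to}C(X)\to0,\qquad \psi(C_t)(\lambda)=\lambda(t).
\]
\end{theorem}

The theorem of \cite{Q1} is the case $E=\{-1\}$, $\Lambda=\emptyset$. In Section 5 we decide which non-parabolic semigroups have the same quotient, and show that the fixed points and their multipliers do not settle this.

Our method adapts the limit operator technique, used on Bergman spaces by Su\'arez \cite{Su}. It also borrows two ideas from the theory of Schr\"odinger operators: generalized eigenfunctions of controlled growth, and an integral identity of Rellich type.

\section{\textsc{Related Spaces and Operators}}

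Throughout, $\IH$ is the right half-plane, $d$ is the hyperbolic distance of curvature $-1$, and $B(z,R)$ is a hyperbolic ball. The symbols $\partial_1,\partial_2$ denote the horizontal and vertical derivatives.

\subsection{The Koenigs Domain}

We use the following standard facts \cite{BCD,BP}. The semigroup $(C_t)$ is strongly continuous with generator $Af=Gf'$, where $G$ generates $(\varphi_t)$ and $\sigma'=G\circ\sigma$. The $\varphi_t$ are automorphisms exactly when $\Omega$ is a horizontal strip or half-plane. In the hyperbolic case, if $\varphi_t'(\tau)=e^{-bt}$, the smallest horizontal strip containing $\Omega$ has width $\pi/b$, and $d(z,\varphi_t(z))/t\to b$ as $t\to\infty$. In the other cases $d(z,\varphi_t(z))/t\to0$.

In the elliptic case $\Omega$ and $\sigma$ have the nonreal period $2\pi i/\mu_0$. We move functions and measures between $\ID$ and $\Omega$ (modulo periods) by means of $\sigma$. Put $\delta(\zeta)=\operatorname{dist}(\zeta,\IC\setminus\Omega)$.

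\begin{lemma}\label{nonpar}
Suppose the semigroup is not parabolic. Then $\delta$ is bounded near $\IT$. Up to translation, the limit domains are the maximal horizontal strips in $\Omega$ and, in the hyperbolic case, the smallest horizontal strip containing $\Omega$.
\end{lemma}

\begin{proof}
Either $\Omega$ lies in a strip, or it omits a periodic family of half-lines pointing left and $\RE(\mu_0\zeta)$ is bounded above near $\IT$. This bounds $\delta$. If $(\zeta_n)$ defines a limit domain, we may reduce modulo periods and assume that $\IM\zeta_n$ converges and $\RE\zeta_n\to\pm\infty$. Only $-\infty$ is possible in the elliptic case. The claim follows because $\Omega-x$ increases with $x\in\IR$.
\end{proof}

Let $g=1-|\sigma|^2$ on $\Omega$ and $g=0$ elsewhere. This function is continuous on $\IC$. The function $\log(1-|z|^2)$ is $1$-Lipschitz for $d$, and $d(0,\varphi_t(0))\le Kt$ with $K=2|G(0)|$. The Schwarz--Pick lemma therefore gives
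\begin{equation}\label{mono}
g(\zeta-t)\le e^{d(0,\varphi_t(0))}g(\zeta)\le e^{Kt}g(\zeta)\qquad(\zeta\in\IC,\ t\ge0).
\end{equation}
The function $\tg=-\log(1-g)$ is harmonic in $\Omega$ off the zeros of $\sigma$, and $\tg/g\to1$ as $g\to0$. Since $g\to0$ as $\delta\to0$, we can fix $\eta_0\in(0,1]$ such that $g\le\tg\le2g$ wherever $\delta\le\eta_0$.

We often use the following consequence of Beurling's projection theorem \cite[Section III.9]{GM}, which we call \emph{Beurling compactness}. Let $\phi_n\ge0$ be continuous and locally uniformly bounded on an open set $V$. Suppose $\phi_n$ is harmonic on $V\cap\Omega_n$ and zero on $V\setminus\Omega_n$, where $\Omega_n$ is a simply connected domain. Then $(\phi_n)$ is locally equicontinuous, and each limit is subharmonic, and harmonic where it is positive.

\begin{lemma}\label{carl}
Let $J\subset\Omega$ be an open vertical segment with midpoint $\zeta$ and length $\ell\le1$. Then $g\le Ce^{Kt}g(\zeta+\ell)$ on $\overline J-t$ for $t\ge0$, where $C$ depends only on $K$.
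\end{lemma}

\begin{proof}
Choose $\omega\in\IT$ with $\bar\omega\sigma(\zeta+\ell)\ge0$. The function $2\RE(1-\bar\omega\sigma)$ is positive and harmonic on the rectangle $J+(0,2\ell)$. It dominates $g$ and is at most $2g$ at the center. Its means over the middle halves of the horizontal cross-sections are therefore at most $Cg(\zeta+\ell)$. Now apply \eqref{mono}.
\end{proof}

\begin{lemma}\label{edge}
Fix $T,M>0$ and $0<\eta\le\eta_0$. Let $a_n\notin\Omega$ and $0<\ep_n\to0$, and suppose $\Omega$ contains the segments $a_n+i(0,\eta)$ and $a_n-T+i(M\ep_n,\eta)$. Suppose $\tg(a_n+\cdot)/b_n$ converges to a positive harmonic function $\phi$ on $R=(-T,0)\times(0,\eta)$. Then $\phi$ extends by odd reflection across $(-T,0)$, with $\partial_2\phi>0$ there. Moreover, for $0<t<T$ and $y>M$,
\[
(y-M)\,\partial_2\phi(-t)-o(1)\le\frac{g(a_n-t+iy\ep_n)}{b_n\ep_n}\le y\,\partial_2\phi(-t)+o(1).
\]
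\end{lemma}

\begin{proof}
The functions $\phi_n=\tg(a_n+\cdot)/b_n$ are subharmonic on $R$ and vanish on its base. They are uniformly bounded by Lemma \ref{carl}, since $a_n+\eta+i\eta/2$ and $a_n-T/2+i\eta/2$ are at bounded hyperbolic distance.

Let $R'=I\times(0,\eta/2)$, where $I$ is an open interval with $-t\in I$ and $\overline I\subset(-T,0)$. Let $\phi_n^+$ and $\phi_n^-$ be the bounded harmonic functions on $R'$ that vanish on the base and agree on the other sides with $\phi_n$ and $\phi_n(\cdot+iM\ep_n)$, respectively. Then $\phi_n\le\phi_n^+$ and $\phi_n^-\le\phi_n(\cdot+iM\ep_n)$. The two sets of boundary data converge boundedly to the same limit. By reflection, $\phi_n^\pm$ converge, together with their derivatives up to $I$, to a single function, which must be $\phi$. The estimates follow, and $\partial_2\phi>0$ by Hopf's lemma.
\end{proof}

\subsection{Rescaling at the Boundary}

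For $0<|z|<1$ put $r_z=(1-|z|)/(1+|z|)$ and
\[
\kappa_z(w)=\frac z{|z|}\,\frac{1-r_zw}{1+r_zw},\qquad\text{so that}\qquad 1-|\kappa_z(w)|^2=\frac{4r_z\RE w}{|1+r_zw|^2}.
\]
The map $\kappa_z$ takes $\IH$ onto $\ID$ and $1$ to $z$.

\begin{lemma}\label{rescale}
Let $z_n=\sigma(\zeta_n)$, $|z_n|\to1$ and $\delta(\zeta_n)\asymp\ep_n$, where either $\ep_n\to0$ or $\ep_n\equiv1$. Along a subsequence, $(\Omega-\zeta_n)/\ep_n\to D$, where $D+t\subset D$ for $t\geq0$, and $\kappa_{z_n}^{-1}(\sigma(\zeta_n+\ep_n\xi))$ converges to a conformal map $w_D$ of $D$ onto $\IH$. Moreover,
\[
g(\zeta_n+\ep_n\xi)/g(\zeta_n)\to g_D(\xi)\quad\text{locally uniformly on }D+\IR,
\]
where $g_D=\RE w_D$ on $D$ and $g_D=0$ elsewhere.
\begin{enumerate}
\item If $\ep_n\to0$, then $g_D$ is nondecreasing on horizontal lines.
\item If $\ep_n\equiv1$, then $\kappa_{z_n}^{-1}\circ\varphi_t\circ\kappa_{z_n}\to\Phi_t:=w_D(w_D^{-1}+t)$, and $\inf_w\RE\Phi_t(w)/\RE w=e^{\beta t}$ for some $\beta\in\IR$. Unless $(\varphi_t)$ is hyperbolic, $\beta\ge0$.
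\item If in {\rm(2)} $D$ is a strip or a half-plane, then $\Phi_t$ is affine. For a channel, $\beta$ is its exponent and $g_D(\xi+t)=e^{\beta t}g_D(\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On half-disks exhausting $\IH$, lift $\kappa_{z_n}$ through $\sigma$ to a univalent map $h_n$ with $h_n(1)=\zeta_n$. By the theorems of Koebe and Schwarz, $|h_n'(1)|\asymp\delta(\zeta_n)$. Thus a subsequence of $(h_n-\zeta_n)/\ep_n$ converges to a conformal map $w_D^{-1}$ of $\IH$ onto a domain $D$. If a disk about a point of $\partial D$ lay in infinitely many of the domains $(\Omega-\zeta_n)/\ep_n$, Montel's theorem would continue $w_D$ to that disk with values in $\IH$, which is impossible. This proves the convergence to $D$, and $D+t\subset D$ follows.

The convergence to $g_D$ is clear on $D$. By \eqref{mono}, Beurling compactness applies on $D+\IR$. If a limit is positive at $\xi\in D+\IR$, then the ray $\xi+[0,\infty)$ misses $\partial D$ and meets $D$, so $\xi\in D$. This identifies the limit, and (1) follows from \eqref{mono}.

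The infimum in (2) is the angular derivative of $\Phi_t$ at $\infty$. It is at least $e^{-d(0,\varphi_t(0))}$ by \eqref{mono}, and it is multiplicative in $t$. This proves (2).

In (3), $\Phi_t$ is a M\"obius map fixing $\infty$. For a channel it is an automorphism, and $|\beta|=\pi/L$. It remains to find the sign in the hyperbolic case, where we may assume $\IM\zeta_n\to y_0$ and $\RE\zeta_n\to\pm\infty$. By what we have proved, the cluster set of $\partial_1\log\tg(x+iy_0)$ as $x\to\pm\infty$ contains $\beta$ and lies in $\{\pi/L,-\pi/L\}$. It is connected, and $\tg(x+iy_0)\to0$. Hence $\beta=\mp\pi/L$.
\end{proof}

\subsection{Weighted Bergman Spaces}

Let $\cB_\ID$ and $\cB$ be the Bergman spaces of the measures $\pi^{-1}(1-|z|^2)\,dA$ on $\ID$ and $\pi^{-1}\RE w\,dA$ on $\IH$. Differentiation $H^2\to\cB_\ID$ is unitary modulo compact operators, since $\|jz^{j-1}\|^2=j/(j+1)$. It intertwines $C_t$ with
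\[
S_tF=\varphi_t'\cdot F\circ\varphi_t .
\]
Because $\varphi_t$ is univalent, $S_t^*S_t$ is the Toeplitz operator with symbol
\[
u_t(\zeta)=g(\zeta-t)/g(\zeta),\qquad 0\le u_t\le e^{Kt}.
\]
The formula $U_zF=2\sqrt{r_z}\,(1+r_zw)^{-1}\kappa_z'\cdot F\circ\kappa_z$ defines a unitary operator $\cB_\ID\to\cB$. Testing on reproducing kernels shows that $U_z^*\to0$ weakly as $|z|\to1$, and that $U_zU_{z'}^*\to0$ weakly as $d(z,z')\to\infty$.

The projection $P$ onto $\cB$ is integration against a constant multiple of $(w+\bar z)^{-3}\RE z\,dA(z)$. We write $P$ for this integral whenever it converges absolutely; in that case it reproduces analytic functions. The Laplace transform identifies $\cB$ with $L^2((0,\infty),x^{-2}dx)$ and turns $F\mapsto F(\cdot+b)$ into multiplication by $e^{-bx}$.

\begin{lemma}\label{limop}
Suppose $|z_n|,|z_n'|\to1$, $r_{z_n'}/r_{z_n}\to\varrho\in(0,\infty)$, and $\kappa_{z_n'}^{-1}\circ\varphi_t\circ\kappa_{z_n}$ converges to $\Phi(w)=aw+b$ with $a>0$. Then $U_{z_n}S_tU_{z_n'}^*$ converges $*$-strongly to the operator $NF=\varrho^{-1/2}a\,F\circ\Phi$.
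\end{lemma}

\begin{proof}
These are uniformly bounded weighted composition operators whose weights and symbols converge pointwise to those of $N$. So their adjoints converge on reproducing kernels, and hence strongly. It remains to prove that $\|S_tU_{z_n'}^*F\|\to\|NF\|$. For this it suffices to show that
\[
\RE w\cdot u_t(\kappa_{z_n'}(w))\to\varrho^{-1}(\RE\Phi^{-1}(w))_+ .
\]
This is immediate for $\RE w>\RE b$. The left side is asymptotic to a multiple of a Green function of $\kappa_{z_n'}^{-1}(\varphi_t(\ID))$. By Beurling compactness, each of its limits is continuous, subharmonic and at most $e^{Kt}\RE w$. Such a limit is bounded on the strip $0<\RE w<\RE b$ and vanishes on both sides, so it vanishes on the strip.
\end{proof}

\section{\textsc{Joint Normal Approximate Point Spectra}}

Let $\Sigma$ be the set of functions $\lambda(t)=\chi(C_t)$, $t>0$, where $\chi$ is a character of $\cA$. We use the familiar description of characters by normal approximate eigenvalues \cite{EFT}. A function $\lambda$ lies in $\Sigma$ if and only if, for each finite (equivalently, each countable) set $\Gamma\subset(0,\infty)$, there are unit vectors $f_n$ with
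\begin{equation}\label{nap}
(C_t-\lambda(t))f_n\to0,\qquad(C_t-\lambda(t))^*f_n\to0\qquad(t\in\Gamma).
\end{equation}
Indeed, put $T_t=C_t-\lambda(t)$. A character annihilates the positive finite sum $\sum(T_t^*T_t+T_tT_t^*)$, which is therefore not invertible. Conversely, \eqref{nap} shows that evaluating $*$-polynomials at $\lambda$ is contractive. For weakly null sequences, \eqref{nap} is equivalent to the same statement for $S_t$.

\subsection{Constructing Characters}

\begin{lemma}\label{straight}
If $\beta\in E_0$ and $\gamma\in b\IR$, then $e^{-\beta t/2}\gamma(t)$ belongs to $\Sigma$. So does $e^{-\mu t}$ for each $\mu\in\Lambda$.
\end{lemma}

\begin{proof}
Suppose a limit domain is a strip or a half-plane. By Lemmas \ref{rescale} and \ref{limop}, $U_{z_n}S_tU_{z_n}^*$ converges $*$-strongly to $N_tF=\Phi_t'\,F\circ\Phi_t$. The $N_t$ are commuting normal operators. Applying $U_{z_n}^*$ to their approximate eigenvectors shows that their joint spectrum lies in $\Sigma$.

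For a strip, $\Phi_t$ is dilation by $e^{\beta t}$ about a point of $i\IR$, and we obtain $e^{-\beta t/2}e^{ixt}$ for all real $x$. For a translate of $\{\RE(\mu\zeta)>0\}$, $\Phi_t$ is translation by a positive multiple of $\mu t$, and we obtain $e^{-x\mu t}$ for all $x\ge0$. Horizontal half-planes correspond to $\mu=\pm i$. Since $\Sigma$ is closed and each half-line is dense in $b\IR$, this covers all channels and, in the parabolic case, all nonzero $\mu\in\Lambda$.

In the parabolic case, let $z_n\to\tau$ radially. The Julia--Carath\'eodory theorem gives $\kappa_{z_n}^{-1}\circ\varphi_t\circ\kappa_{z_n}\to\mathrm{id}$, so $1\in\Sigma$ by Lemma \ref{limop}. If $\tau=0$, the constants reduce $\cA$. If $\varphi_t(z)=e^{-\mu_0t}z$, so does each monomial.
\end{proof}

\begin{lemma}\label{taper}
If a tapered channel has exponent $\beta$, then $e^{-\rho t/2}\gamma(t)$ belongs to $\Sigma$ for all $\rho\ge\beta$ and $\gamma\in b\IR$.
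\end{lemma}

\begin{proof}
We treat the lower side; the upper one is symmetric. Note that $\ep_n\to0$. For $s\in\IR$ and large $n$, put
\[
a_n(s)=\zeta_n+s-i\ell_-(\zeta_n+s),\qquad\zeta_{n,s}=a_n(s)+i\ep_n,\qquad z_{n,s}=\sigma(\zeta_{n,s}).
\]
By monotonicity, the convergence in the definition of tapering is locally uniform. Hence $(\Omega-\zeta_{n,s})/\ep_n\to\{\IM\xi>-1\}$. Lemma \ref{rescale}(1) forces the limiting conformal map to be $1-i\xi$, so $g(a_n(s)+iy\ep_n)/g(\zeta_{n,s})\to y$.

Apply Lemma \ref{edge} with $a_n=a_n(s+1)$, $b_n=g(\zeta_n)$, $T=2$ and $t=1$, and let $y\to\infty$. With Lemma \ref{rescale}(3), this gives
\[
g(\zeta_{n,s})/(\ep_ng(\zeta_n))\to ke^{\beta s},
\]
where $k>0$ is independent of $s$. Also, $\zeta_{n,s}+t=\zeta_{n,s+t}+i\ep_n(t+o(1))$. Thus Lemma \ref{limop} applies to $z_{n,s}$ and $z_{n,s+t}$, with $\varrho=e^{\beta t}$ and $\Phi(w)=w+t$.

For finitely supported $\mathbf F:\IR\to\cB$, let $J_n\mathbf F=\sum_sU_{z_{n,s}}^*\mathbf F(s)$. The ball $B(z_{n,s},R)$ lifts to sets of diameter $O(\ep_n)$, and $\sigma$ has no real period. So $d(z_{n,s},z_{n,s'})\to\infty$ for $s\ne s'$. Consequently $J_n\mathbf F$ is weakly null and its norm tends to $\|\mathbf F\|$. Moreover, $J_n$ asymptotically intertwines $S_t$ and $S_t^*$ with
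\[
N_t=e^{-\beta t/2}L_t\otimes e^{-tx}\quad\text{on }\ell^2(\IR)\otimes\cB
\]
and its adjoint, where $L_t$ is the shift by $t$. The joint spectrum of the $L_t$ is $b\IR$. So $e^{-\beta t/2}e^{-tx}\gamma(t)$ lies in $\Sigma$ for all $x\ge0$ and $\gamma\in b\IR$.
\end{proof}

\begin{lemma}\label{zero}
The zero function belongs to $\Sigma$ if and only if the $\varphi_t$, $t>0$, are not automorphisms.
\end{lemma}

\begin{proof}
Automorphisms induce invertible operators. Otherwise, $\Omega=\{x+iy:y\in I,\ x>b(y)\}$, where $I$ is an open interval and $b:I\to[-\infty,\infty)$ is upper semicontinuous and finite at some $y_0$. For large $M$, the function $b(y)-M(y-y_0)^2$ has a finite local maximum at some $y_1$. Put $\zeta_n=b(y_1)+iy_1+1/n$, and apply Lemma \ref{rescale} with $\ep_n=1/n$. The limit $D$ contains a non-horizontal half-plane and omits $(-\infty,-1]$.

The decreasing limit $g_*=\lim_{s\to\infty}g_D(\cdot-s)$ is a subharmonic function of $\IM\xi$ alone, so it is convex. It vanishes on $\IR$. If $g_*\not\equiv0$, then $D$ also contains a horizontal half-plane, in which $g_D$ grows at least linearly in the vertical direction. The two half-planes form a sector of opening greater than $\pi$. Positive harmonic functions on such a sector grow sublinearly in interior directions, so we must have $g_*\equiv0$. By \eqref{mono}, $u_t\circ\kappa_{z_n}\to0$ pointwise for each $t>0$.

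Let $k_n$ be the normalized reproducing kernel of $\cB_\ID$ at $z_n$. Then $\|S_tk_n\|\to0$ by dominated convergence. By the Schwarz--Pick lemma, $\|S_t^*k_n\|^2\le g(\zeta_n)/g(\zeta_n+t)\to0$.
\end{proof}

\subsection{Localizing Approximate Eigenvectors}

We now show that there are no other characters. Fix a nonzero $\lambda\in\Sigma$. It is multiplicative and bounded on $(0,1)$, so $|\lambda(t)|^2=e^{-\rho t}$ for some real $\rho$. Choose a countable set $\Gamma$ containing the positive rationals. If $\lambda(t)\not\to1$ as $t\to0$, include in $\Gamma$ a sequence that witnesses this. Then
\begin{equation}\label{cont}
\lambda(t)\to1\text{ as }\Gamma\ni t\to0\quad\Longrightarrow\quad\lambda(t)\equiv e^{-\mu t}\text{ for some }\mu\in\IC.
\end{equation}
Choose $(f_n)$ as in \eqref{nap}.

\begin{lemma}\label{eigen}
If $(f_n)$ is not weakly null, then $\tau=0$ and $\lambda(t)=e^{-\mu t}$ with $\mu\in\Lambda$.
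\end{lemma}

\begin{proof}
Let $f\neq0$ be a weak limit point. By strong continuity and \eqref{cont}, $C_tf=e^{-\mu t}f$ and $C_t^*f=e^{-\bar\mu t}f$ for all $t$. If $\mu=0$, then $f$ is constant, and $C_t^*1=1$ gives $\tau=0$.

If $\mu\ne0$, then $f\perp1$. So $f$ vanishes on the orbit of $0$, and again $\tau=0$. Computing $\langle C_t(z^jf),f\rangle$ in two ways gives $\int_\IT z^j|f|^2=\int_\IT\varphi_t^j|f|^2$. For $j\geq1$ the right side tends to $0$ as $t\to\infty$, so $|f|$ is constant on $\IT$. By Koenigs' theorem, $f$ is a multiple of $h^m$ and $\mu=m\mu_0$ for some $m\ge1$. Hence $h$ is a multiple of a univalent inner function, and $\varphi_t(z)=e^{-\mu_0t}z$.
\end{proof}

For the rest of this section, $(f_n)$ is weakly null. Let $F_n=f_n'$, and rescale so that
\[
dm_n=\pi^{-1}|F_n|^2(1-|z|^2)\,dA
\]
is a probability measure. On $\Omega$ we have $dm_n=\pi^{-1}|\hat F_n|^2g\,dA$, where $\hat F_n=(f_n\circ\sigma)'$. Note that $(S_t^*S_t-e^{-\rho t})F_n\to0$ for $t\in\Gamma$.

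\begin{lemma}\label{select}
Let $Y_n\subset\ID$ be Borel sets with $\liminf m_n(Y_n)>0$, and let $\nu_n$ be positive measures with $\nu_n(\ID)\to0$. Along a subsequence there are $z_n=\sigma(\zeta_n)\in Y_n$, with $|z_n|\to1$, such that the following hold for $b_n=m_n(B(z_n,1))$.
\begin{enumerate}
\item $b_n^{-1/2}U_{z_n}F_n\to F\not\equiv0$ locally uniformly, and
\[
\int_\IH|F|^2e^{-3d(1,w)/2}\RE w\,dA<\infty.
\]
\item $\nu_n(B(z_n,R))=o(b_n)$ for every $R$.
\item If $t$ is rational and $u$ is a pointwise limit of a subsequence of $u_t\circ\kappa_{z_n}$, then $P(uF)=e^{-\rho t}F$.
\item If the semigroup is parabolic and $\delta$ has a positive lower bound on $\bigcup Y_n$, then $\int_\Omega(1+|\zeta-\zeta_n|)^{-3}dm_n(\zeta)=O(b_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $m_n\to0$ on compact sets, we may assume $\inf_{Y_n}|z|\to1$. Cover $\ID$ by balls $B_j$ of radius $1/2$ with $1/2$-separated centers. Then $\int_{B_j}m_n(B(z,1))^{-1}dm_n(z)\le1$. So for every positive measure $\nu$ and every weight $\varpi\ge0$,
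\[
\int\frac{\int\varpi(z,z')\,d\nu(z')}{m_n(B(z,1))}\,dm_n(z)\le\nu(\ID)\,\sup_{z'}\sum_j\sup_{z\in B_j}\varpi(z,z').
\]
The last factor is finite for $\varpi=e^{-3d/2}$, since balls of radius $R$ have hyperbolic area $O(e^R)$. In the setting of (4) it is also finite for $\varpi=1_{\{\delta(\zeta)\ge c\}}(1+|\zeta-\zeta'|)^{-3}$, since boundedly many $B_j$ meet $\{\delta\ge c\}$ within any unit square.

Add to $\nu_n$ the measures $|(S_t^*S_t-e^{-\rho t})F_n|^2(1-|z|^2)\,dA$ for rational $t$, with fixed positive coefficients so small that the total mass still tends to $0$. Apply the inequality to $\nu=m_n$ and $\nu=\nu_n$. Chebyshev's inequality gives $z_n\in Y_n$ satisfying (4) and
\[
\int e^{-3d(z_n,\cdot)/2}dm_n=O(b_n),\qquad\int e^{-3d(z_n,\cdot)/2}d\nu_n=o(b_n).
\]
This gives (2). Montel's theorem gives (1), the limit having mass $1$ on $B(1,1)$. Finally, for fixed $w$ the kernel $(w+\bar z)^{-3}$ lies in $L^2(e^{3d(1,z)/2}\RE z\,dA)$. We may therefore pass to the limit under $P$, and (3) follows from (2).
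\end{proof}

\subsection{Concentration Near $\partial\Omega$}

\begin{proposition}\label{thin}
If $\rho\notin E$, then $\lim_{\eta\to0}\limsup_nm_n\{\delta<\eta\}=0$.
\end{proposition}

\begin{proof}
Suppose that along a subsequence $m_n\{\delta<\eta_n\}$ is bounded away from $0$, where $\eta_n\to0$. We show that $\rho\in E$.

\emph{Step 1: the boundary is flat at scale $\delta$.} We have $u_t\le e^{Kt}$ and $\int u_t\,dm_n\to e^{-\rho t}$ for rational $t$. Let rationals $t_j$ decrease to $0$ fast enough, and let $j_n\to\infty$ slowly enough. By Chebyshev's inequality, the sets
\[
Y_n=\{\delta<\eta_n\}\cap\{u_{t_j}\ge1-2^{-j}\text{ for all }j\le j_n\}
\]
have measure bounded away from $0$. Apply Lemma \ref{select}, and then Lemma \ref{rescale} at scale $\delta(\zeta_n)$. By \eqref{mono} and the choice of $Y_n$, $g_D(-s)=g_D(0)$ for all $s>0$. Thus the nonnegative harmonic function $\partial_1g_D=\RE w_D'$ vanishes at $0$, and $w_D(\xi)=1\mp i\xi$. We treat $1-i\xi$; the other case is symmetric.

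Put $\ep_n=\ell_-(\zeta_n)\sim\delta(\zeta_n)$ and $a_n=\zeta_n-i\ep_n\notin\Omega$. Then $g(a_n+\ep_n\xi)/g(\zeta_n)\to\IM\xi$ on the upper half-plane.

\emph{Step 2: the backward orbit.} By Beurling compactness, we may assume that
\[
g^t(\xi)=\lim_ng(a_n-t+\ep_n\xi)/g(\zeta_n)\qquad(\IM\xi>0)
\]
exists for all rational $t>0$. These functions are locally equicontinuous for bounded $t$, and $e^{-Kt}g^t$ is nonincreasing in $t$. Call $t>0$ \emph{regular} if the left and right limits through the rationals agree at $t$. All but countably many $t$ are regular.

For regular $t$, \eqref{mono} shows that the limit defining $g^t$ exists and is unchanged when a real number is added to $\xi$. So $g^t$ is a convex function of $\IM\xi$, affine where positive, and at most $e^{Kt}\IM\xi$. That is,
\[
g^t(\xi)=\alpha(t)\,(\IM\xi-c(t))_+,\qquad \alpha(t),c(t)\ge0 .
\]
Lemma \ref{select}(3) extends to regular $t$ by dominated convergence. With $u=\alpha(t)(1-c(t)/\RE w)_+$, a translation in the integral $P(uF)$ turns it into
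\[
\alpha(t)F(w+2c(t))=e^{-\rho t}F(w).
\]
In particular, $\alpha(t)>0$.

Suppose $c(t)>0$ for some regular $t$. Then, for a suitable real $x$, the function $e^{xw}F(w)$ has period $2c(t)$. Lemma \ref{select}(1) gives $|F(w)|^2\le C(\RE w)^{-3}e^{3d(1,w)/2}$. So this periodic function has polynomial growth in a period strip and is constant. The same bound on the real axis gives $x>0$. Thus, whether or not $c\equiv0$, there is $x>0$ such that
\begin{equation}\label{key}
\log\alpha(t)-2xc(t)=-\rho t\qquad\text{for all regular }t.
\end{equation}

\emph{Step 3: the domain has definite width.} Fix $0<\eta\le\eta_0$ with $\pi/\eta>\rho$. Let $T\ge1$ be regular and $M>\max(1,c(T))$. Let $a_n-T+iy_n$ be the upper endpoint of the maximal vertical segment in $\Omega$ through $a_n-T+iM\ep_n$, allowing $y_n=\infty$. Then $y_n/\ep_n\to\infty$. We claim that $y_n>\eta$ for large $n$.

Suppose $y_n\le\eta$ along a subsequence. Apply Lemma \ref{carl} to the segment $a_n-T+i(M\ep_n,y_n)$, with midpoint $\zeta$ and length $\ell\le T$. The disk of radius $\ell/2$ about $\zeta+\ell$ lies in $\Omega$. The Lipschitz property of $\log g$ and \eqref{mono} give
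\[
g(\zeta+\ell)\le\frac{\ell}{\ep_n}\,g\bigl(a_n-T+\ell+i(M+1)\ep_n\bigr)\le C\frac{y_n}{\ep_n}g(\zeta_n).
\]
Apply Lemma \ref{carl} also to $a_n+i(0,(M+1)\ep_n)$. Together, the two applications show that $g\le C(y_n/\ep_n)g(\zeta_n)$ on $a_n-T+i[0,y_n]$.

On the half-strip $a_n+(-\infty,-T)\times(0,y_n)$, the function $\tg$ is bounded and subharmonic, and it vanishes on both long sides. For $t\ge T+1$, the harmonic measure of the short side at $a_n-t+iy$ is at most $C(y/y_n)e^{-\pi(t-T)/y_n}$. Hence $\alpha(t)\le Ce^{-\pi t/\eta}$ for large regular $t$. This contradicts the bound $\alpha(t)\ge e^{-\rho t}$ from \eqref{key}, and proves the claim.

\emph{Step 4: the channel.} By Step 3 and Harnack's theorem, we may assume that suitable multiples of $\tg(a_n+\cdot)$ converge to a positive harmonic function $\phi$ on $(-\infty,0)\times(0,\eta)$. Letting $y\to\infty$ in Lemma \ref{edge} shows that $\alpha(t)$ is a constant multiple of $\partial_2\phi(-t)$. So $\alpha$ extends smoothly to $(0,\infty)$, and by \eqref{key} so does $c$.

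Put $\omega_n=a_n+i\eta/2$, and let $e_n(t)=\eta/2-\ell_-(\omega_n-t)$, which is nonnegative and nondecreasing in $t$. For regular $t$, the positivity of $g^t$ above height $c(t)$ gives $\limsup e_n(t)/\ep_n\le c(t)$. Also, $\liminf e_n(t)/\ep_n\ge c(t')$ for regular $t'<t$, since otherwise Harnack's inequality would make $g^{t'}$ positive below height $c(t')$. Therefore $e_n/\ep_n\to c$ locally uniformly on $(0,\infty)$. By Helly's theorem, we may also assume that $\ell_+(\omega_n-t)$ converges to a nonincreasing function of $t$ with values in $[\eta/2,\infty]$. This function has a limit as $t\to\infty$.

Now let $\xi_j=\omega_{n_j}-j$, where $n_j$ grows so fast that the errors in all these limits, taken near $t=j$, tend to $0$. We may assume that $(a_n)$ converges or tends to infinity, modulo periods. In either case we can arrange $|\sigma(\xi_j)|\to1$. After passing to a subsequence, $(\xi_j)$ is then a channel, say with exponent $\beta$, and
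\[
\ell_-(\xi_j+s)-\ell_-(\xi_j)=\ep_{n_j}\bigl(c(j)-c(j-s)+o(1)\bigr).
\]
By Lemma \ref{rescale}(3), the normalized translates $\phi(\cdot-j)$ converge to a function that is multiplied by $e^{\beta s}$ under translation by $s$. These translates are positive and vanish on the real axis, so their normal derivatives there converge too. Thus $\alpha(j-s)/\alpha(j)\to e^{\beta s}$, and \eqref{key} gives
\[
c(j)-c(j-s)\to(\rho-\beta)s/(2x).
\]
Since $c$ is nondecreasing, either $\rho=\beta$, or $\rho>\beta$ and the channel is tapered. In both cases $\rho\in E$.
\end{proof}

\begin{corollary}\label{nonparnec}
If the semigroup is not parabolic, then $\rho\in E$.
\end{corollary}

\begin{proof}
Otherwise Lemma \ref{select} applies with $Y_n=\{\delta\ge\eta\}$ for small $\eta$. By Lemmas \ref{nonpar} and \ref{rescale}, a subsequence of $(\zeta_n)$ is a channel, with some exponent $\beta$, and $u_t\circ\kappa_{z_n}\to e^{-\beta t}$. Lemma \ref{select}(3) gives $\rho=\beta\in E$, a contradiction.
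\end{proof}

\subsection{Parabolic Semigroups}

Here the limit domains need not be strips or half-planes, and we must show that only these contribute.

\begin{proposition}\label{par}
If the semigroup is parabolic and $\rho\notin E$, then $\lambda(t)=e^{-\mu t}$ with $\mu\in\Lambda$.
\end{proposition}

\begin{proof}
We use the coordinate $w=(\tau+z)/(\tau-z)\in\IH$. In it the semigroup becomes $(\Psi_t)$, whose generator $p=dw/d\zeta$ is zero-free and satisfies $\RE p\ge0$ and $p(w)/w\to0$ nontangentially at $\infty$. We have $g=4\RE w/|w+1|^2$. Put $v=|p|/\RE w$, so that $v\asymp1/\delta$. By the Schwarz--Pick lemma,
\begin{equation}\label{sp}
|p'|\le\RE p/\RE w\le v,\qquad v\circ\Psi_t\le v .
\end{equation}

\emph{Step 1: passage to the generator.} The Cauchy estimates give
\[
\int\delta^2|\hat F_n'|^2g\,dA\le C,\qquad\int_{\delta\ge\eta}|\hat F_n(\cdot+t)-\hat F_n|^2g\,dA\le C(t/\eta)^2\quad(t<\eta/4).
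\]
With Proposition \ref{thin} and $\|S_t\|^2\le e^{Kt}$, the second estimate yields
\[
\lim_{t\to0}\limsup_n|\langle S_tF_n,F_n\rangle-1|=0,\quad\text{and hence}\quad\lim_{t\to0}\limsup_n\|S_tF_n-F_n\|=0.
\]
By \eqref{cont}, $\lambda(t)=e^{-\mu t}$, and $(C_t-e^{-\mu t})f_n\to0$ for every $t$. Since $\|C_t\|^2\le e^{d(0,\varphi_t(0))}=e^{o(t)}$, we have $\rho=2\RE\mu\ge0$. We may assume $\mu\ne0$.

Replace $f_n$ by $\int_0^1e^{\mu t}C_tf_n\,dt$, which differs from it by $o(1)$, and renormalize. Then $(A+\mu)f_n\to0$ in $H^2$, so
\begin{equation}\label{gen}
\int|\hat F_n'+\mu\hat F_n|^2g\,dA\to0 .
\end{equation}
The first Cauchy estimate now gives $\limsup_nm_n\{\delta>R\}\le C/R^2$. It follows that $\RE w/|w+1|\to0$ in $m_n$-measure, because $\delta\to\infty$ as $w\to\infty$ nontangentially.

We also need the uniform integrability estimate
\begin{equation}\label{ui}
\int_{v>R}v\,dm_n\le C/R .
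\end{equation}
We have $v\,dm_n=\frac4\pi|Af_n|^2|w+1|^{-2}|p|^{-1}dA(w)$, and $Af_n/(w+1)$ is bounded in $H^2(\IH)$. So it suffices to show that $1_{\{v>R\}}|p|^{-1}dA$ has Carleson norm $O(1/R)$. Since $\RE(1/p)\ge0$, Littlewood's subordination theorem gives $\int_Q|p|^{-1}dA\le C\ell(Q)/v(w_Q)$ for each Carleson square $Q$ with side $\ell(Q)$ and center $w_Q$. Cover $\{v>R\}$ within a given square by the maximal dyadic Carleson subsquares whose right halves meet it. These are disjoint, and \eqref{sp} gives $v(w_Q)\ge R/C$ for each of them. Summing proves \eqref{ui}.

\emph{Step 2: there is no drift.} Let $\Delta_T(w)=d(w,\Psi_T(w))/T$. Then $\Delta_{2T}\le\Delta_T\le v$. We claim that
\begin{equation}\label{drift}
\lim_{j\to\infty}\limsup_n\int\Delta_{2^j}\,dm_n=0.
\end{equation}
Otherwise, along a subsequence, there are $\eta>0$ and $j_n\to\infty$ such that the sets $Y_n=\{\eta\le\delta\le1/\eta,\ \Delta_{2^{j_n}}\ge\eta\}$ have measure bounded away from $0$. Apply Lemma \ref{select} with the measures in \eqref{gen}, and then Lemma \ref{rescale} with $\ep_n\equiv1$. The limit semigroup satisfies $d(1,\Phi_{2^j}(1))\ge\eta2^j$ for all $j$. So it is hyperbolic, $\beta>0$, and the smallest horizontal strip containing $D$ has width $\pi/\beta$. A diagonal sequence $\zeta_{n_j}+j$ is then a channel with exponent $\beta$. We obtain a contradiction by proving that $\rho=\beta$.

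By Lemma \ref{select}(2) and (4), $w_D'\cdot F\circ w_D$ is a nonzero multiple of $e^{-\mu\xi}$, and
\[
W=e^{-2\RE(\mu\xi)}g_D\quad\text{satisfies}\quad\int_DW(1+|\xi|)^{-3}dA<\infty .
\]
Let $\ep=\beta/4$ and $k_s(\xi)=\sech(\ep(\xi-s))$ for $s\in\IR$. Then $\RE k_s\asymp|k_s|\asymp e^{-\ep|\RE\xi-s|}$ on $D$. Identify $D$ with $\IH$ by $w_D$, and let $u=g_D(\cdot-1)/g_D$. By Lemma \ref{select}(3),
\[
\langle(u-e^{-\rho})F,k_sF\rangle=\langle(u-e^{-\rho})F,P(k_sF)\rangle=\langle P((u-e^{-\rho})F),k_sF\rangle=0 .
\]
Fubini's theorem applies here for the following reason. The functions $e^{-\ep|\RE\xi|/2}F$ and $e^{\ep|\RE\xi|/2}k_sF$ are square integrable. Relative to hyperbolic area the kernel of $P$ is $O(e^{-3d/2})$. Finally, $|\RE\xi-\RE\xi'|\le d/\beta$, and $e^{-11d/8}$ is integrable.

After a translation, the last display says that $\int_DWk_{s-1}\,dA=\int_DWk_s\,dA$. Hence
\begin{equation}\label{flux}
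\int_DWe^{-\ep|\RE\xi-s|}dA\asymp1\qquad(s=1,2,\dots).
\end{equation}
Since $W(\xi+s)\ge e^{(\beta-\rho)s}W(\xi)$, this gives $\beta\le\rho$.

For the converse, $q=(w_D^{-1})'$ is the reciprocal of the generator of $(\Phi_t)$. So $\RE q>0$, $|q(z)|\le1/(\beta\RE z)$, and $xq(x)\to1/\beta$ as $x\to+\infty$. By the Herglotz representation, $q(z)=\int(z-iy)^{-1}d\nu(y)$ for a positive measure $\nu$ of mass $1/\beta$. Thus
\[
\RE w_D^{-1}(z)=\int\log\frac{|z-iy|}{|1-iy|}\,d\nu(y).
\]
For $\RE z\ge1$, the integrand is always at least $-\log(3|z|)$, and it is at least $\log|z|-C_Y$ when $|y|\le Y$. Taking $Y$ large, we find that $g_D(\xi)\le C_{\beta'}e^{\beta'\RE\xi}$ for $\RE\xi\ge0$ and every $\beta'>\beta$. If $\rho>\beta$, then $W$ is integrable over $\RE\xi\ge0$, and the integral in \eqref{flux} tends to $0$. So $\rho=\beta\in E$. This contradiction proves \eqref{drift}.

\emph{Step 3: $\int p'\,dm_n\to0$.} For $k\in H^\infty$, the identity $S_t(kF_n)=(k\circ\Psi_t)S_tF_n$ and \eqref{nap} give
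\begin{equation}\label{inv}
\int(k\circ\Psi_t-k)\,dm_n\to0\qquad(t\in\Gamma).
\end{equation}
For $s=2^{-l}$ take $k=\exp(i\log\Psi_s')$, where
\[
\log\Psi_s'=\log p\circ\Psi_s-\log p=\int_0^sp'\circ\Psi_t\,dt .
\]
The imaginary part of this function lies in $[-\pi,\pi]$, so $k\in H^\infty$. By \eqref{sp},
\[
|k-1|\le e^\pi\log(\RE\Psi_s/\RE w)\le e^\pi sv.
\]
Average \eqref{inv} over $t=0,s,\dots,T-s$, where $T=2^j$. The logarithms telescope, and we obtain
\[
\limsup_n\Bigl|\int\frac{k-1}s\,dm_n\Bigr|\le e^\pi\limsup_n\int\Delta_T\,dm_n .
\]
By \eqref{drift}, the left side is $0$. As $s\to0$, $(k-1)/s\to ip'$ uniformly on each set $\{v\le R\}$. Together with \eqref{ui}, this proves Step 3.

\emph{Step 4: an integral identity.} Let $\theta=\arg p-\arg\mu$, with both arguments in $[-\pi/2,\pi/2]$. Let $\partial$ be differentiation in the $\zeta$-plane in the direction $\omega=i\bar\mu/|\mu|$. Then
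\begin{gather*}
\partial\theta=\IM(\omega p'),\qquad\partial|\hat F_n|^2=2\RE\bigl(\omega(\hat F_n'+\mu\hat F_n)\overline{\hat F_n}\bigr),\\
\partial\log g=-v\sin\theta-2\RE\frac{\omega p}{w+1}.
\end{gather*}
We have $\int_\Omega\partial(\theta|\hat F_n|^2g)\,dA=0$. To see this, replace $g$ by the compactly supported function $(g-s)_+$ and let $s\to0$, using \eqref{ui}. Therefore, by \eqref{gen},
\[
\int v\,\theta\sin\theta\,dm_n=\IM\Bigl(\omega\int p'\,dm_n\Bigr)+O\Bigl(\int\frac{v\RE w}{|w+1|}\,dm_n\Bigr)+o(1).
\]
The right side tends to $0$ by Steps 1 and 3, and the integrand on the left is nonnegative.

Apply Lemma \ref{select} with $d\nu_n=v\,\theta\sin\theta\,dm_n$ and $Y_n=\{\eta\le\delta\le1/\eta\}$ for small $\eta$. Along a subsequence, $\Omega-\zeta_n\to D$. The Riemann maps
\[
\xi\mapsto\frac{w(\zeta_n+\xi)-i\IM w(\zeta_n)}{\RE w(\zeta_n)}
\]
converge to a conformal map of $D$ onto $\IH$. By Lemma \ref{select}(1) and (2), its derivative is everywhere a real multiple of $\mu$, so it is constant. If $\RE\mu=0$, then $D$ is a horizontal half-plane and $\rho=0\in E$, contrary to our assumption. Hence $\RE\mu>0$ and $D$ is a translate of $\{\RE(\mu\zeta)>0\}$. Thus $\mu\in\Lambda$.
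\end{proof}

\section{\textsc{The Structure of} $\cA$ \textsc{Modulo the Commutator Ideal}}

\begin{proof}[Proof of Theorem \ref{main}]
The map $\chi\mapsto(\chi(C_t))_{t>0}$ is a homeomorphism of the character space of $\cA$ onto $\Sigma$. So $\Sigma$ is compact, and the Gelfand transform identifies $\cA/\cC$ with $C(\Sigma)$. Since $\Sigma$ is closed, Lemmas \ref{straight}, \ref{taper} and \ref{zero} give $X\subset\Sigma$.

Conversely, let $\lambda\in\Sigma$ be nonzero, with $|\lambda(t)|^2=e^{-\rho t}$. If $\rho\in E$, then $\lambda\in X$, because $\lambda/|\lambda|$ extends to an element of $b\IR$. If $\rho\notin E$, then Lemma \ref{eigen}, Corollary \ref{nonparnec} and Proposition \ref{par} show that $\lambda(t)=e^{-\mu t}$ with $\mu\in\Lambda$. Together with Lemma \ref{zero}, this gives $\Sigma=X$.
\end{proof}

Taking $\gamma$ discontinuous in the theorem shows that $E$ is closed. It is also bounded below.

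For non-parabolic semigroups, $E_0$ can be read off in the disk. A \emph{boundary regular fixed point} is a point $\omega\in\IT$ that every $\varphi_t$ fixes with finite angular derivative $\varphi_t'(\omega)=e^{\beta t}$. Those with $\beta>0$ correspond bijectively to the maximal horizontal strips in $\Omega$, modulo periods, and the strip has width $\pi/\beta$ \cite[Section 13.5]{BCD}. Lemma \ref{nonpar} therefore gives
\begin{equation}\label{E0}
E_0=\{\log\varphi_1'(\omega):\omega\text{ is a boundary regular fixed point}\}.
\end{equation}
The widths have a finite sum, so $E_0$ is finite or is a sequence tending to $\infty$. Below, $\mathcal D^+$ denotes the C$^*$-algebra $\mathcal D$ with a new unit adjoined.

\begin{corollary}\label{cor}
Suppose $(\varphi_t)$ is not parabolic and does not consist of automorphisms or of the maps $e^{-\mu_0t}z$. Then
\[
\cA/\cC\cong\begin{cases}\bigl(C_0(E)\otimes AP(\IR)\bigr)^+,&\tau\ne0,\\[2pt]
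\bigl(C_0(E)\otimes AP(\IR)\bigr)^+\oplus\IC,&\tau=0.\end{cases}
\]
If $G$ extends analytically across each boundary regular fixed point, then $E$ is the set \eqref{E0}. If in addition $\tau\neq0$ and this set has $N$ elements, then $\cA/\cC\cong AP(\IR)^N\oplus\IC$.
\end{corollary}

\begin{proof}
The functions of types (1) and (3) in Theorem \ref{main} form the one-point compactification of $E\times b\IR$. If $\tau=0$, then $E\subset(0,\infty)$, and the constant $1$ is one further isolated point.

Suppose $G$ is analytic at a fixed point $\omega$ with exponent $\beta$. A local inverse of $\sigma$ has derivative $1/G$. It therefore equals $\beta^{-1}\log\Theta$, where $\Theta$ is conformal near $\omega$ and $\Theta(\omega)=0$. The corresponding end of $\Omega$ is bounded by two curves $\IM\zeta=\phi_\pm(e^{\beta\RE\zeta})$, with $\phi_\pm$ real-analytic at $0$. Along a channel in this end, $\ell_\pm(\zeta_n+s)-\ell_\pm(\zeta_n)$ either vanishes or is asymptotically proportional to $e^{j\beta s}-1$ for some $j\ge1$. So no channel is tapered.
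\end{proof}

For $G(z)=1-z$ we have $N=1$, and we recover the theorem of \cite{Q1}. For hyperbolic and parabolic automorphisms, Theorem \ref{main} gives $AP(\IR)\oplus AP(\IR)$ and $AP(\IR)$, respectively. For parabolic linear-fractional non-automorphisms, $X$ is an arc and the quotient is $C([0,1])$, in agreement with \cite{KMM}. It remains to treat the case excluded in the introduction.

\begin{proposition}\label{ellgroup}
If the $\varphi_t$ are elliptic automorphisms, then $\cA=\cA/\cC\cong AP(\mathbb Z)$ when $\tau=0$, and $\cA=\cC$ when $\tau\ne0$.
\end{proposition}

\begin{proof}
If $\tau=0$, then $\cA$ is generated by the diagonal operators $(e^{ij\theta})_{j\ge0}$, $\theta\in\IR$, which gives the first claim.

Suppose $\tau\ne0$ and $\lambda\in\Sigma$. Periodicity gives $|\lambda|\equiv1$. The argument for $\tau=0$ in Lemma \ref{eigen} shows that the sequence in \eqref{nap} is weakly null. Now $C_t^*C_t$ is the Toeplitz operator on $H^2$ whose symbol is the Poisson kernel $P_{\varphi_t(0)}$. This symbol is continuous, so $\int_\IT|P_{\varphi_t(0)}-1|^2|f_n|^2\to0$ for rational $t$. Any point $\omega$ in the support of a weak-$*$ limit of the measures $|f_n|^2d\theta$ then satisfies $P_{\varphi_t(0)}(\omega)=1$ for all $t$. So the orbit of $0$, a circle inside $\ID$, lies on a horocycle. This is impossible.
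\end{proof}

\section{\textsc{When Is the Quotient} $AP(\IR)\oplus\IC$\textsc{?}}

\begin{theorem}
Suppose $(\varphi_t)$ is not parabolic and does not consist of automorphisms. Then $\cA/\cC\cong AP(\IR)\oplus\IC$ if and only if $\tau\ne0$, the set \eqref{E0} has exactly one element, and no channel is tapered.
\end{theorem}

\begin{proof}
Sufficiency follows from Corollary \ref{cor}. For necessity, recall that $b\IR$ is connected but not path connected. If some channel is tapered, the component of $0$ in $X$ is a cone over $b\IR$, which is homeomorphic neither to a point nor to $b\IR$. If no channel is tapered, the components of $X$ are one copy of $b\IR$ for each element of $E_0$, the point $0$, and at least one further point when $\tau=0$.
\end{proof}

The condition on channels cannot be dropped. Let $h$ map $\ID$ conformally onto
\[
\Omega=\Bigl\{x+iy:\ x>1,\ |y|<\frac\pi2\Bigl(1-\frac1x\Bigr)\Bigr\},
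\]
and let $\varphi_t=h^{-1}(h+t)$. Like the semigroup of \cite{Q1}, this one has a single boundary regular fixed point, with $\varphi_t'(\tau)=e^{-t}$. However, the channel $\zeta_n=n+1$ is tapered, so $E=[-1,\infty)$. The quotient is the algebra of continuous functions on the cone over $b\IR$, and it has no nontrivial projections.

For parabolic semigroups the possibilities are wider. Let $Y\subset\IR$ be closed and nonempty, and let $\Omega=\IC\setminus((-\infty,0]+iY)$. No channel is tapered, and $E$ is the closure of the set of numbers $\pi/|I|$, where $I$ runs over the components of $\IR\setminus Y$. Hence every closed subset of $[0,\infty)$ is the set $E$ of some semigroup.

\end{document}
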